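\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumitem,hyperref}
\setlist[enumerate]{leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\BMO}{\mathrm{BMO}}

\title[Sharp endpoint results on Damek--Ricci spaces]{Sharp Endpoint Results for Riesz Transforms and Their Adjoints on Damek--Ricci Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

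\begin{document}
\begin{abstract}
Let $\Delta$ be the distinguished Laplacian on a Damek--Ricci space $S=N\rtimes\RR$, and let $\Rz_X=X\Delta^{-1/2}$, where $X\neq0$ is a left-invariant vector field. Bernardelli and Liu proved that the Riesz transforms map the atomic Hardy space $H^1(S)$ to $L^1(S)$ and that their adjoints do not. We show that $\Rz_X^*$ always maps $H^1(S)$ to weak $L^1$ and satisfies a weak $L\log L$ inequality. The finer behaviour depends on the direction of $X$. If $X$ is tangent to $N$, then $\Rz_X^*$ is of weak type $(1,1)$ and $\Rz_X$ is bounded on $H^1(S)$, but no subspace of $L^1(S)$ that interpolates with $L^2(S)$ is mapped into $L^1(S)$ by $\Rz_X^*$. Otherwise all three statements are reversed: the $L\log L$ inequality is optimal, $\Rz_X$ is unbounded on $H^1(S)$, and there is an interpolating subspace of $H^1(S)$ that both $\Rz_X$ and $\Rz_X^*$ map into $L^1(S)$.
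\end{abstract}
\maketitle

\section{Introduction}
The Euclidean Riesz transforms are skew-adjoint. Their weak type $(1,1)$ and their boundedness on the Hardy space therefore describe what happens at both ends of the $L^p$ scale. On solvable Lie groups of exponential growth this symmetry is lost. Hebisch and Steger \cite{HS03} built a Calder\'on--Zygmund theory on $ax+b$ groups that covers the Riesz transforms of the distinguished Laplacian, and Vallarino \cite{V09} studied the corresponding Hardy space. The adjoint transforms escape this theory, since they do not map $H^1$ to $L^1$ \cite{SV08,M23}.

Let $S=N\rtimes\RR$ be a Damek--Ricci space with right Haar measure $\rho$. Let $X_0,\dots,X_d$ be the standard orthonormal basis of its Lie algebra $\lie s$, so that $X_0$ generates the factor $\RR$ and $X_1,\dots,X_d$ span the Lie algebra $\lie n$ of the $H$-type group $N$. For $X\in\lie s$ set
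\[
\Delta=-\sum_{j=0}^dX_j^2,\qquad \Rz_X=X\Delta^{-1/2},\qquad \Rz_j=\Rz_{X_j}.
\]
Liu and Martini \cite{LM26} proved that the $\Rz_j$ are of weak type $(1,1)$ and bounded on $L^p(S)$ for $1<p<\infty$. They posed the weak type $(1,1)$ of the adjoints as an open problem. Bernardelli and Liu \cite{BL26}, using the framework of \cite{CMV26}, constructed an atomic Hardy space $H^1(S)$ with dual $\BMO(S)$. Their endpoint theorem \cite[Theorem 1.2]{BL26} says that $\Rz_j$ maps $H^1(S)$ to $L^1(S)$, that $\Rz_j^*$ does not, and hence that $\Rz_j$ does not map $L^\infty(S)$ to $\BMO(S)$.

These results leave three questions. Which estimates do the adjoints satisfy at $p=1$? Can the target $L^1(S)$ for $\Rz_j$ be improved to $H^1(S)$? Would another Hardy space remove the asymmetry between $\Rz_j$ and $\Rz_j^*$? We answer them for every $X$. Our first theorem holds in all directions.

\begin{theorem}\label{Thm-all}
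Let $X\in\lie s\setminus\{0\}$.
\begin{enumerate}
\item $\Rz_X^*$ is bounded from $H^1(S)$ to $L^{1,\infty}(S)$. There is an atom whose image belongs to no Lorentz space $L^{1,q}(S)$ with $q<\infty$.
\item For all $f\in L^1(S)$ and $\lambda>0$,
\begin{equation}\label{Eq-LlogL}
\rho\{|\Rz_X^*f|>\lambda\}\lesssim\int_S\frac{|f|}{\lambda}\log\Big(e+\frac{|f|}{\lambda}\Big)\dd\rho .
\end{equation}
\end{enumerate}
\end{theorem}

To make the third question precise, call a Banach space $\lie H$, continuously embedded in $L^1(S)$, an \emph{endpoint space} for $\Rz_X^*$ if $\Rz_X^*$ maps $\lie H\cap L^2(S)$ into $L^1(S)$ and
\[
(\lie H,L^2(S))_{\theta,p}=L^p(S),\qquad 1<p<2,\quad 1/p=1-\theta/2 .
\]

\begin{theorem}\label{Thm-tan}
Let $X\in\lie n\setminus\{0\}$.
\begin{enumerate}
\item $\Rz_X^*$ is of weak type $(1,1)$.
\item $\Rz_X$ is bounded on $H^1(S)$.
\item For $1\le p<\infty$, the closure in $L^p(S)$ of $\{f\in L^1\cap L^p:\Rz_X^*f\in L^1\}$ has infinite codimension. In particular, $\Rz_X^*$ has no endpoint space.
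\end{enumerate}
\end{theorem}

\begin{theorem}\label{Thm-trans}
Let $X\in\lie s\setminus\lie n$.
\begin{enumerate}
\item The logarithm in \eqref{Eq-LlogL} is optimal: for every small $\lambda>0$ there is a set $E$ with $0<\rho(E)<\infty$ and
\[
\rho\{|\Rz_X^*\one_E|>\lambda\}\gtrsim\lambda^{-1}\log(1/\lambda)\,\rho(E).
\]
In particular, $\Rz_X^*$ is not of weak type $(1,1)$.
\item $\Rz_X$ is not bounded on $H^1(S)$.
\item The space $H^1_X=\{f\in H^1(S):\Rz_X^*f\in L^1(S)\}$, with the graph norm, is an endpoint space for $\Rz_X^*$.
\end{enumerate}
\end{theorem}

Thus the problem of Liu and Martini has a positive answer for $j\geq1$ and a negative one for $j=0$. The asymmetry found in \cite{BL26} can be removed for $j=0$, since $\Rz_0^*$ and all the $\Rz_j$ are bounded from $H^1_{X_0}$ to $L^1(S)$. For $j\ge1$ no choice of Hardy space removes it.

Some of these statements have precedents in simpler settings. On $ax+b$ groups, Theorem \ref{Thm-tan}(1) is due to Gaudry and Sj\"ogren \cite{GS99} in dimension two and to Martini \cite{M23} in general. On the same groups Hormozi \cite{H26} showed that $\Rz_0^*$ is not of weak type $(1,1)$; we know this work only through the account in \cite{L26}. Sj\"ogren and Vallarino \cite{SV25} proved Theorem \ref{Thm-tan}(2) on $\RR^2\rtimes\RR$ and left the case of $\Rz_0$ open. On homogeneous trees, weak type bounds for the horizontal adjoints are in \cite{LMSTV23}. Liu \cite{L26} obtained there the analogues of Theorem \ref{Thm-tan}(2), of Theorem \ref{Thm-trans}(2) and of the failure of weak type $(1,1)$. Our two counterexamples use the same devices as \cite{H26,L26}: mass spread sparsely over many levels, and a logarithmic $\BMO$ test function. The third question above was raised for flow trees in \cite{MSTV}. We know of no precedent, even on $ax+b$ groups, for the two upper bounds in Theorem \ref{Thm-all} or for part (3) of Theorems \ref{Thm-tan} and \ref{Thm-trans}.

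The proofs start from the kernel asymptotics of \cite{LM26}. In Section \ref{Sec-red} we write $\Rz_X^*$, up to a well-behaved remainder, as a truncated Hilbert transform along $\RR$ placed between two convolutions along $N$; a discrete relative of this formula appears in \cite{LMSTV23}. The inner convolution kernel has integral zero exactly when $X\in\lie n$. As in \cite{GS99}, cancellation along $N$ is the source of the weak type bounds. We exploit it by a tent space argument in the style of \cite{CMS85}. Section \ref{Sec-weak} contains the weak type results, Section \ref{Sec-space} treats endpoint spaces, and Section \ref{Sec-H1} treats boundedness on $H^1(S)$.

\subsection*{Notation}
We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Constants may depend on $S$, $X$, $p$ and on fixed auxiliary functions. Dependence on a further parameter is shown by a subscript. The Lebesgue measure of a subset $E$ of $N$ or $\RR$ is $|E|$, and $t_+=\max\{t,0\}$.

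\section{Preliminaries}\label{Sec-prel}
\subsection{$H$-type groups}
We use exponential coordinates $n=(x,z)\in\RR^{d_1}\times\RR^{d_2}$ on $N$, the dilations $\lie d_t(x,z)=(t^{1/2}x,tz)$, and the numbers $d=d_1+d_2$ and $Q=d_1/2+d_2$. The standard left-invariant fields on $N$ are $X^\flat_1,\dots,X^\flat_d$, and $\nabla=(X_1^\flat,\dots,X_{d_1}^\flat)$. Let $|n|\asymp|x|+|z|^{1/2}$ be the Carnot--Carath\'eodory norm and $B(n,t)$ its balls, which have measure $Ct^{2Q}$. For a function $F$ on $N$ and $u\in\RR$ put
\[
F_{(u)}(n)=e^{-Qu}F(\lie d_{e^{-u}}n),\qquad F^*(n)=\overline{F(n^{-1})}.
\]
Let $w(n)=(1+|n|)^{-2Q-1}$, and let $\cK$ be the space of $C^1$ functions $r$ with $|r|+|\nabla r|\lesssim w$.

\begin{lemma}\label{Lem-conv}
Let $t,u\le s$.
\begin{enumerate}
\item $w_{(s)}*w_{(u)}\lesssim w_{(s)}$.
\item If $|F|+e^{t/2}|\nabla F|\le w_{(s)}$ and $|\theta|\le w_{(u)}$, then
\[
\Big|F*\theta-F\int_N\theta\Big|\lesssim e^{-(t-u)_+/4}\,w_{(s)}.
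\]
\end{enumerate}
\end{lemma}
\begin{proof}
By dilation we may take $s=0$. Note that $w_{(u)}(y)\lesssim e^{u/2}w(y)$ for $|y|\ge1/2$. If $|y|\le(1+|n|)/2$, then $w(ny^{-1})\lesssim w(n)$; otherwise $w_{(u)}(y)\lesssim w(n)$. This gives (1), and also (2) when $u\ge t$.

For $u<t$ we estimate $\int|F(ny^{-1})-F(n)|\,w_{(u)}(y)\dd y$. When $|y|\le1$, the difference is $\lesssim(e^{-t/2}|y|)^{1/2}w(n)$, and $\int|y|^{1/2}w_{(u)}(y)\dd y\lesssim e^{u/4}$. The region $|y|>1$ contributes $\lesssim e^{u/2}(w*w+w)\lesssim e^{(u-t)/2}w$.
\end{proof}

Let $H^1(N)$ be the usual atomic Hardy space of $N$ \cite{FS82}. Suppose that $|F|\le w_{(s)}(n_0^{-1}\cdot)$ and $\int F=0$, and set $B_m=B(n_0,e^{(s+m)/2})$. Telescoping the functions $(F-\fint_{B_m}F)\one_{B_m}$ gives
\begin{equation}\label{Eq-mol}
F=\sum_{m\ge0}A_m,\qquad \int A_m=0,\qquad |A_m|\lesssim e^{-m/2}|B_m|^{-1}\one_{B_m}.
\end{equation}
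In particular, $\|F\|_{H^1(N)}\lesssim1$.

We also use the standard Littlewood--Paley estimates (Cotlar's lemma and vector-valued singular integrals; see \cite[Chapter 7]{FS82}). If $\theta=\theta^*\in\cK$ has integral zero, then the functions
\begin{equation}\label{Eq-LP}
\begin{aligned}
\mathcal G_\theta F(n)&=\Big(\int_\RR|F*\theta_{(v)}(n)|^2\dd v\Big)^{1/2},\\
\mathcal S_\theta F(n)&=\Big(\int_\RR\fint_{B(n,e^{v/2})}|F*\theta_{(v)}(y)|^2\dd y\dd v\Big)^{1/2}
\end{aligned}
\end{equation}
have $L^1$ norms $\lesssim\|F\|_{H^1(N)}$.

\subsection{Damek--Ricci spaces and admissible sets}
The product in $S$ is
\[
(n,u)(n',u')=(n\,\lie d_{e^u}n',u+u'),
\]
and $\mathrm d\rho=\mathrm dn\dd u$. We have $X_0=\partial_u$ and $X_j=e^{\kappa_ju}X_j^\flat$, with $\kappa_j=1/2$ for $1\le j\le d_1$ and $\kappa_j=1$ for $j>d_1$. The Riemannian distance of $\bx\in S$ from the identity is $|\bx|$. Writing $f^{[u]}=f(\cdot,u)$, the convolution operator $T_Kf=f*K$ on $S$ is given by
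\begin{equation}\label{Eq-slice}
(T_Kf)^{[u]}=\int_\RR f^{[v]}*(K^{[u-v]})_{(v)}\dd v .
\end{equation}

The admissible sets of \cite{BL26} are certain products $R=\Omega\times I$, with $\Omega\subseteq N$ and $I$ an interval. Each is partitioned into admissible children of comparable measure, and its descendants shrink to points. Every compact set lies in an admissible set \cite[Theorem 1.1 and Corollary 4.13]{BL26}. An atom is a function $a$ with $|a|\le\rho(R)^{-1}\one_R$ for some admissible $R$ and $\int a\dd\rho=0$. The space $H^1(S)$ consists of the $\ell^1$ sums of atoms, and $L^2$-normalized atoms give the same space \cite[Remark 4.18]{BL26}. Mean oscillations in $\BMO(S)$ are taken over admissible sets.

We need the following geometric facts.
\begin{enumerate}[label=(A\arabic*)]
\item For each admissible $R=\Omega\times I$ there are $n_R\in N$ and $s_R\in\RR$ with $\Omega\subseteq B(n_R,Ce^{s_R/2})$ and $|I|/2\le s_R-\sup I\lesssim1+|I|$. If $|I|\ge1$, then $|\Omega|\asymp e^{Qs_R}$.
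\item The set $\Omega$ lies in a parallelepiped of comparable measure. If $|I|<1$, then $R$ lies in a geodesic ball of bounded radius and comparable measure.
\item Every geodesic ball of bounded radius lies in an admissible set of comparable measure. There is a constant $D_0\ge1$ such that the same holds for every box $B(n,e^{s/2})\times[s-2D,s-D)$ with $D\ge D_0$.
\end{enumerate}
Indeed, when $|I|\ge1$, the set $\Omega$ is an arbitrary left translate of $\lie d_{4^{-k}}T$, where $k\in\mathbb Z$ and $T$ is a fixed bounded set with nonempty interior. Define $s_R$ by $e^{s_R/2}=2^{-k}$ and let $u_I$ be the midpoint of $I$. Admissibility then means that $|I|$ is a power of $2$ and $|I|\le s_R-u_I<9|I|/2$ \cite[Definition 4.1]{BL26}. A set with $|I|<1$ descends from one with $|I|=1$, and we let it inherit $n_R$ and $s_R$. This gives (A1).

For a box as in (A3), take $\Omega\supseteq B(n,e^{s/2})$ with $s\le s_R\le s+C$, and take $I$ with $\sup I=s-D$ and $D\le|I|<2D$. The remaining assertions follow from \cite[Propositions 3.18 and 4.14]{BL26} and their proofs. Here one uses that left translations of $N$ are affine maps, and that the position of $\Omega$ and the midpoint of $I$ can be prescribed freely.

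\subsection{Kernels of the Riesz transforms}
Put $H(x,z)=(1+|x|^2/4)^2+|z|^2$ and
\[
r_0=(1+|x|^2/4)H^{-(Q+2)/2},\qquad r_j=Q^{-1}(X_j^\flat H^{-Q/2})^*\quad(1\le j\le d).
\]
These functions belong to $\cK$. Their values and first derivatives at the origin show that they are linearly independent. Moreover, $r_0=r_0^*>0$, and $\int r_j=0$ for $j\ge1$. Set $\phi=r_0/\int r_0$ and $J(u)=u^{-1}\one_{\{|u|\ge1\}}$. For $r\in\cK$ define
\[
K_r(n,u)=J(u)\Big[r(n)\one_{\{u<0\}}+\Big(\int_Nr\Big)\phi_{(u)}(n)\one_{\{u>0\}}\Big].
\]

The next statement collects \cite[Theorem 4.3, Propositions 5.4 and 5.5]{LM26}, in the form given in \cite[Lemma 5.1 and the proof of Lemma 5.2]{BL26}.

\begin{lemma}\label{Lem-LM}
There is $c_0>0$ such that each of the operators
\[
\Rz_0^*-\Rz_0-c_0T_{K_{r_0}},\qquad \Rz_j^*+c_0T_{K_{r_j}}\quad(1\le j\le d)
\]
is the sum of a convolution with an integrable function and a convolution with a compactly supported kernel. The latter is bounded on $L^2(S)$, of weak type $(1,1)$, and bounded from $H^1(S)$ to $L^1(S)$.
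\end{lemma}

For $X=\sum_j\xi_jX_j\ne0$ we set $r_X=c_0(\xi_0r_0-\sum_{j\ge1}\xi_jr_j)$. Then $r_X\ne0$, and
\begin{equation}\label{Eq-dich}
\int_Nr_X=0\quad\Longleftrightarrow\quad X\in\lie n .
\end{equation}

\begin{remark}
Apart from standard heat kernel bounds, the proofs use only the facts collected in this section. These also hold on $ax+b$ groups, regarded as the case $d_2=0$, with the kernel asymptotics of \cite{M23} and the Hardy space of \cite{SV08}. The three theorems are therefore valid there as well. In particular, the question on $\Rz_0$ in \cite{SV25} has a negative answer.
\end{remark}

\section{Reduction to a truncated Hilbert transform}\label{Sec-red}
For $r\in\cK$ define
\[
(P_rf)^{[u]}=f^{[u]}*r_{(u)},\qquad W_rf=\int_\RR(P_rf)^{[u]}\dd u,\qquad \cH f(n,\cdot)=J*f(n,\cdot).
\]
The operator $P_r$ is convolution with a finite measure on $S$, so it is bounded on every $L^p(S)$. The operator $W_r$ is bounded from $L^1(S)$ to $L^1(N)$. Convolution with $J$ is bounded on $L^2(\RR)$ and from $H^1(\RR)$ to $L^1(\RR)$. It is of weak type $(1,1)$, also for functions with values in a Hilbert space. Since $J$ has bounded variation,
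\begin{equation}\label{Eq-BV}
\|J(\cdot-v)-J\|_1\lesssim|v|.
\end{equation}
Since $J\in L^2(\RR)$, the operator $\cH$ is continuous from $L^1(S)$ to $L^2(\RR;L^1(N))$.

\begin{lemma}\label{Lem-fact}
Let $r\in\cK$. The operator $P_\phi\cH P_r$ has convolution kernel $J(u)\,(r*\phi_{(u)})(n)$, and this kernel differs from $K_r$ by an integrable function. Consequently
\begin{equation}\label{Eq-fact}
\Rz_X^*=P_\phi\cH P_{r_X}+\cE_X,
\end{equation}
where $\cE_X$ is bounded on $L^2(S)$, of weak type $(1,1)$, and bounded from $H^1(S)$ to $L^1(S)$. If $X\in\lie n$, then $\cE_X$ maps bounded compactly supported functions into $L^1(S)$.
\end{lemma}
\begin{proof}
The formula for the kernel follows from \eqref{Eq-slice}. Lemma \ref{Lem-conv} gives $\|r*\phi_{(u)}-r\|_1\lesssim e^{u/4}$ for $u\le0$. Applied to $(r*\phi_{(u)})^*=\phi_{(u)}*r^*$, it gives $\|r*\phi_{(u)}-(\int r)\phi_{(u)}\|_1\lesssim e^{-u/4}$ for $u\ge0$. The rest follows from Lemma \ref{Lem-LM} and the known bounds for $\Rz_0$, which enters $\cE_X$ with coefficient $\xi_0$.
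\end{proof}

Formula \eqref{Eq-fact} defines $\Rz_X^*$ on all of $L^1(S)$, continuously for local convergence in measure.

For an admissible set $R=\Omega\times I$ put $w_R=w_{(s_R)}(n_R^{-1}\cdot)$. If $r\in\cK$ and $|b|\le\one_R$, then
\begin{equation}\label{Eq-Pb}
|(P_rb)^{[u]}|+e^{u/2}|\nabla(P_rb)^{[u]}|\lesssim(\one_\Omega*w_{(u)})\,\one_I(u)\lesssim|\Omega|\,w_R\,\one_I(u).
\end{equation}
For $|I|\ge1$, the last step follows from $\one_\Omega\lesssim|\Omega|w_R$ and Lemma \ref{Lem-conv}(1). For $|I|<1$, it follows from $|s_R-u|\lesssim1$ on $I$.

All our weak type bounds without a logarithm come from the following estimate.

\begin{proposition}\label{Prop-key}
For $g\in L^1(\RR;H^1(N))$,
\[
\|P_\phi\cH g\|_{L^{1,\infty}(S)}\lesssim\|g\|_*:=\int_\RR\|g^{[u]}\|_{H^1(N)}\dd u .
\]
\end{proposition}
\begin{proof}
Let $\mathcal L$ be the sub-Laplacian of $N$. Fix a nonzero, real, even $\eta\in C_c^\infty(-1,1)$, and let $\psi$ be the convolution kernel of $c\,\mathcal L\hat\eta(\sqrt{\mathcal L})$. Then $\psi=\psi^*$ is smooth and has integral zero. By finite propagation speed it is supported in $B(0,1)$. By the spectral theorem we can choose $c>0$ so that
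\begin{equation}\label{Eq-Planch}
\int_\RR\|F*\psi_{(v)}\|_2^2\dd v=\|F\|_2^2,\qquad F\in L^2(N).
\end{equation}
The function $\Theta=\int_0^\infty(\psi*\psi)_{(v)}\dd v$ is smooth. As a distribution it equals the Dirac mass minus $\int_{-\infty}^0(\psi*\psi)_{(v)}\dd v$, so it has compact support and integral $1$. Hence \eqref{Eq-LP} applies to $\theta=\phi-\Theta$. By the Cauchy--Schwarz and Minkowski inequalities,
\[
\|P_\theta\cH g\|_1\le\iint|J(u-v)|\,\|g^{[v]}*\theta_{(u)}\|_1\dd u\dd v\le\|J\|_2\int\|\mathcal G_\theta g^{[v]}\|_1\dd v\lesssim\|g\|_* .
\]

It remains to estimate $P_\Theta\cH g$. Put
\[
G_u(y,v)=(\cH g)^{[u]}*\psi_{(v)}(y),\qquad \cA(n,u)=\mathcal S_\psi\big((\cH g)^{[u]}\big)(n).
\]
Fix $n$, and regard $u\mapsto\big(g^{[u]}*\psi_{(v)}(n\,\lie d_{e^v}y)\big)_{(y,v)}$ as a function with values in $L^2(B(0,1)\times\RR)$, with normalized measure on the ball. Its norm is $\mathcal S_\psi g^{[u]}(n)$, and the norm of its convolution with $J$ is $\cA(n,u)$. The vector-valued weak type inequality, integrated in $n$, therefore gives
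\begin{equation}\label{Eq-area}
\rho\{\cA>\lambda\}\lesssim\lambda^{-1}\int_\RR\|\mathcal S_\psi g^{[u]}\|_1\dd u\lesssim\lambda^{-1}\|g\|_*,\qquad\lambda>0 .
\end{equation}

Now fix $u$ and $\lambda$, and let $O=\{n:\cA(n,u)>\lambda\}$. Call $(y,v)$ bad if more than half of $B(y,e^{v/2})$ lies in $O$, and good otherwise. The union $O^*$ of the balls $B(y,e^{v/2})$ with $(y,v)$ bad satisfies $|O^*|\lesssim|O|$, by the maximal theorem. We have the absolutely convergent representation
\[
(P_\Theta\cH g)(n,u)=\int_u^\infty\int_NG_u(y,v)\,\psi_{(v)}(y^{-1}n)\dd y\dd v .
\]
The bad pairs contribute nothing when $n\notin O^*$. By the dual form of \eqref{Eq-Planch} and Fubini's theorem, the contribution of the good pairs has squared $L^2(N)$ norm at most
\[
\iint_{\mathrm{good}}|G_u|^2\dd y\dd v\le2\int_{N\setminus O}\cA(n,u)^2\dd n .
\]
Apply Chebyshev's inequality and integrate in $u$. By \eqref{Eq-area},
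\[
\rho\{|P_\Theta\cH g|>\lambda\}\lesssim\rho\{\cA>\lambda\}+\lambda^{-2}\int_{\{\cA\le\lambda\}}\cA^2\dd\rho\lesssim\lambda^{-1}\|g\|_* .\qedhere
\]
\end{proof}

\section{Weak type estimates for the adjoint Riesz transforms}\label{Sec-weak}
\subsection{Upper bounds}
By Lemma \ref{Lem-fact}, it suffices to prove the upper bounds for $P_\phi\cH P_r$ with $r\in\cK$.

\begin{proof}[Proof of Theorem \ref{Thm-tan}(1)]
If $r\in\cK$ has integral zero, then $r\in H^1(N)$ by \eqref{Eq-mol}. The norm of $H^1(N)$ is invariant under left translations and normalized dilations, so $\|P_rf\|_*\le\|r\|_{H^1(N)}\|f\|_1$. By Proposition \ref{Prop-key}, $P_\phi\cH P_r$ is of weak type $(1,1)$. This applies to $r=r_X$ by \eqref{Eq-dich}.
\end{proof}

\begin{proof}[Proof of the bound in Theorem \ref{Thm-all}(1)]
Let $a$ be an atom associated with $R=\Omega\times I$. Set
\[
\alpha(u)=\int_N(P_ra)^{[u]},\qquad g'=\frac{w_R}{\int w}\otimes\alpha,\qquad g=P_ra-g'.
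\]
Then $|\alpha|\lesssim|I|^{-1}\one_I$ and $\int\alpha=0$, so $\|g'\|_1+\|\cH g'\|_1\lesssim1$. Each $g^{[u]}$ has integral zero, and $|g^{[u]}|\lesssim|I|^{-1}\one_I(u)\,w_R$ by \eqref{Eq-Pb}. Hence $\|g\|_*\lesssim1$ by \eqref{Eq-mol}.

Summing over an atomic decomposition of $f\in H^1(S)$, we obtain $P_rf=g+g'$ with $\|g\|_*+\|\cH g'\|_1\lesssim\|f\|_{H^1}$. We apply Proposition \ref{Prop-key} to $g$, and the $L^1$ boundedness of $P_\phi$ to $\cH g'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-all}(2)]
We may take $\lambda=1$. Let $\Phi(t)=t\log(e+t)$ and $g=P_rf$. Since $P_r$ is an integral of measure-preserving translations against a finite measure, Jensen's inequality gives $\int\Phi(|g|)\lesssim\int\Phi(|f|)$. The weak type and $L^2$ bounds for $\cH$ give
\[
\rho\{|\cH g|>t\}\lesssim t^{-1}\int_{\{|g|>t\}}|g|+t^{-2}\int_{\{|g|\le t\}}|g|^2 .
\]
Integrating over $t>1/2$, we find that $h=(|\cH g|-1/2)_+$ satisfies $\|h\|_1\lesssim\int\Phi(|g|)$. Since $\phi$ is a probability density, $|P_\phi\cH g|\le1/2+P_\phi h$. Chebyshev's inequality completes the proof.
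\end{proof}

\subsection{Optimality of the logarithm}
\begin{proof}[Proof of Theorem \ref{Thm-trans}(1)]
By \eqref{Eq-dich} we may normalize $X$ so that $\int r_X=1$. Fix $\varphi\in C_c^\infty(B(0,1))$ with integral $1$, and let $T=T_{K_\varphi}$. Since $r_X-\varphi$ has integral zero, Lemma \ref{Lem-fact} and the proof of Theorem \ref{Thm-tan}(1) show that $\Rz_X^*-T$ is of weak type $(1,1)$. By \eqref{Eq-slice},
\begin{equation}\label{Eq-T}
(Tf)^{[u]}=\int_{-\infty}^{u-1}\frac{f^{[v]}*\phi_{(u)}}{u-v}\dd v-\int_{u+1}^\infty\frac{f^{[v]}*\varphi_{(v)}}{v-u}\dd v .
\end{equation}

Let $L$ be a large integer and define $\sigma$ by $\sigma^{2Q}=\Lambda L$, where $\Lambda$ is a constant chosen below. For $L\le k<3L$, let $\Gamma_k$ be a maximal $\sigma e^{-k/2}$-separated subset of $B(0,1)$. Put
\[
U_k=\bigcup_{\gamma\in\Gamma_k}B(\gamma,e^{-k/2}),\qquad U_k^*=\bigcup_{\gamma\in\Gamma_k}B(\gamma,2e^{-k/2}),\qquad E=\bigcup_kU_k\times[-k-1,-k).
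\]
Then $|U_k|\asymp|U_k^*|\asymp\sigma^{-2Q}$. Fix $\Lambda$ so large that $V=B(0,1/2)\setminus\bigcup_kU_k^*$ has at least half the measure of $B(0,1/2)$. From now on constants may depend on $\Lambda$; in particular, $\rho(E)\asymp1$.

Let $f=\one_E$ and $(n,u)\in V\times[-2L,-L]$. For $v\in[-k-1,-k)$, the function $f^{[v]}*\varphi_{(v)}$ vanishes outside $U_k^*$. So the second integral in \eqref{Eq-T} is zero at $n$, while the first has a nonnegative integrand.

Suppose that $u-L\le v\le u-\sqrt L$ and $v\in[-k-1,-k)$. Then $L\le k<3L$, and $\sigma e^{-k/2}\le e^{u/2}/4$ if $L$ is large. By the maximality of $\Gamma_k$, the set $U_k$ occupies a fraction $\gtrsim\sigma^{-2Q}$ of $B(n,e^{u/2})$. Since $\phi>0$, this gives $f^{[v]}*\phi_{(u)}(n)\gtrsim1/L$. Therefore
\[
T\one_E\ge2\lambda_L\quad\text{on }V\times[-2L,-L],\qquad\lambda_L=cL^{-1}\log L .
\]
This set has measure $\asymp L$, whereas $\rho\{|(\Rz_X^*-T)\one_E|>\lambda_L\}\lesssim L/\log L$. For large $L$ we conclude that
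\[
\rho\{|\Rz_X^*\one_E|>\lambda_L\}\gtrsim L\asymp\lambda_L^{-1}\log(1/\lambda_L)\,\rho(E).
\]
Given a small $\lambda$, take the largest $L$ with $\lambda_L\ge\lambda$.
\end{proof}

\subsection{Behaviour at small levels}
The next identity resembles the limiting weak type formulas of Janakiraman \cite{J06}. Here, however, the limit is governed by a function on $N$ rather than by the integral of $f$.

\begin{proposition}\label{Prop-limit}
Suppose that $f\in H^1(S)$, or that $X\in\lie n$ and $f\in L^1(S)$. Then
\begin{equation}\label{Eq-limit}
\lim_{\lambda\to0^+}\lambda\,\rho\{|\Rz_X^*f|>\lambda\}=\|W_{r_X}f\|_{L^1(N)}.
\end{equation}
\end{proposition}
\begin{proof}
By the weak type bounds above and density, we may assume that $f$ is bounded and compactly supported, with integral zero if $X\notin\lie n$. Then $\cE_Xf\in L^1(S)$. The function $F=W_{r_X}f$ has integral zero, and it belongs to $\cK$ by \eqref{Eq-Pb}. By \eqref{Eq-BV}, $\cH P_{r_X}f-F\otimes J$ is integrable. By Lemma \ref{Lem-fact}, $P_\phi(F\otimes J)-K_F$ is integrable too. Hence
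\begin{equation}\label{Eq-tail}
\Rz_X^*f(n,u)=\frac{F(n)}{u}\one_{\{u\le-1\}}+h(n,u),\qquad h\in L^1(S).
\end{equation}
The first term exceeds $\lambda$ in modulus on a set of measure $\int_N(|F|/\lambda-1)_+$. The term $h$ does not affect the limit.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Thm-all}(1)]
Since $r_X\ne0$, there is $f\in C_c(S)$ with $W_{r_X}f\ne0$. The operator $W_{r_X}$ commutes with left translations by $N$. So the difference $a$ between $f$ and a suitable such translate is a multiple of an atom and satisfies $W_{r_X}a\ne0$. The limit \eqref{Eq-limit} is then positive for $a$, whereas $\lambda\rho\{|G|>\lambda\}\to0$ for every $G\in L^{1,q}(S)$ with $q<\infty$.
\end{proof}

\begin{remark}
It follows that $\|\Rz_X\|_{L^p\to L^p}\asymp p$ for $p\ge2$. Indeed, \eqref{Eq-fact} and the Marcinkiewicz theorem give $\|\Rz_X^*\|_{L^q\to L^q}\lesssim1/(q-1)$ for $1<q\le2$. The matching lower bound follows from \eqref{Eq-tail} for the function $a$ above, since $h\in L^1\cap L^2$.
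\end{remark}

\section{Endpoint spaces for the adjoint Riesz transforms}\label{Sec-space}
In this section we write $r=r_X$, $P=P_r$ and $W=W_r$.

\subsection{Nonexistence for fields tangent to $N$}
\begin{proof}[Proof of Theorem \ref{Thm-tan}(3)]
By Proposition \ref{Prop-limit}, if $f$ and $\Rz_X^*f$ are integrable, then $Wf=0$. Thus $f$ is orthogonal to all the functions
\[
W^*h(n,u)=h*(r^*)_{(u)}(n),\qquad h\in C_c^\infty(N).
\]
Since $\int r^*=0$, Lemma \ref{Lem-conv}(2) gives $|W^*h|\lesssim_h e^{u/4}w$ for $u\le0$. For $u\ge0$ we have $|W^*h|\lesssim_h w_{(u)}$. Hence $W^*h\in L^q(S)$ for $1<q\le\infty$.

The space of these functions is nonzero and invariant under left translations by $N$. It has infinite dimension, because the translates of a function in $L^2(S)$ tend weakly to zero at infinity. This proves the first assertion. The second follows because $\lie H\cap L^2$ is dense in $(\lie H,L^2)_{\theta,p}$.
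\end{proof}

\begin{remark}
Dually, no enlargement of $\BMO(S)$ repairs the $L^\infty$ endpoint when $X\in\lie n\setminus\{0\}$. Fix $1<q<\infty$ and let
\[
\mathcal C=\{f+\Rz_Xg:\ f,g\in C_c(S),\ \|f\|_\infty,\|g\|_\infty\le1\}\subseteq L^q(S).
\]
If $F\in L^{q'}(S)$ is bounded as a functional on $\mathcal C$, then $F$ and $\Rz_X^*F$ are integrable, so $F$ annihilates every $W^*h$. By the Hahn--Banach theorem, the closure of $\mathcal C$ contains the linear space of all $W^*h$. Hence any lower semicontinuous seminorm $L^q(S)\to[0,\infty]$ that is bounded on $\mathcal C$ vanishes on an infinite-dimensional subspace.
\end{remark}

\subsection{Existence for the other fields}
Let $X\notin\lie n$, normalized so that $\int r=1$. The space $H^1_X$ is complete by Theorem \ref{Thm-all}(1), and \eqref{Eq-fact} gives
\begin{equation}\label{Eq-HX}
\|f\|_{H^1_X}\lesssim\|f\|_{H^1}+\|\cH Pf\|_1 .
\end{equation}
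The obstruction $Wb\neq0$ for an atom $b$ can now be cancelled by a correction placed far below the atom. Such corrections are small in $L^2$, even when many of them are added together.

\begin{lemma}\label{Lem-corr}
Let $M$ be sufficiently large. To every admissible set $R$ and every function $b$ with $|b|\le\one_R$ and $\int b\dd\rho=0$ we can assign a function $c$ with the following properties.
\begin{enumerate}
\item $\|c\|_{H^1}\lesssim\rho(R)$ and $\|b-c\|_{H^1_X}\lesssim_M\rho(R)$.
\item If the sets $R_i$ are pairwise disjoint and $\sum_i\rho(R_i)<\infty$, the corresponding functions $c_i$ satisfy
\[
\Big\|\sum_ic_i\Big\|_2^2\lesssim M^{-1}\sum_i\rho(R_i).
\]
\end{enumerate}
Constants without a subscript are independent of $M$.
\end{lemma}
\begin{proof}
\textbf{Step 1: construction.} Let $R=\Omega\times I$, $s=s_R$ and $\omega=\rho(R)w_R$. Put $L=1+s-\inf I$, so that $L\ge1$ and $L\asymp1+|I|$. For $j\ge0$ define
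\[
I^j=[s-(2j+2)ML,\ s-(2j+1)ML),\qquad\chi^j=(ML)^{-1}\one_{I^j},
\]
and let $t_0=s-L$ and $t_{j+1}=\inf I^j$. Set
\[
F^0=Wb,\qquad F^{j+1}=F^j-W(F^j\otimes\chi^j)=\int_\RR(F^j-F^j*r_{(u)})\,\chi^j(u)\dd u .
\]
All the $F^j$ have integral zero. We claim that
\begin{equation}\label{Eq-Fj}
|F^j|+e^{t_j/2}|\nabla F^j|\lesssim M^{-j}\omega,\qquad j\ge0 .
\end{equation}
For $j=0$ this follows from \eqref{Eq-Pb}. Suppose that the left side is at most $A\omega$ for some $j$. If $u\in I^j$, then $t_{j+1}\le u\le t_j-(M-1)$. Since $\int r=1$ and $\int\nabla r=0$, Lemma \ref{Lem-conv}(2) gives
\[
|F^j-F^j*r_{(u)}|+e^{u/2}|\nabla(F^j*r_{(u)})|\lesssim e^{-M/4}A\omega .
\]
Also $e^{t_{j+1}/2}|\nabla F^j|\lesssim e^{-M/2}A\omega$. So the left side of \eqref{Eq-Fj} for $j+1$ is at most $Ce^{-M/4}A\omega$, which is at most $M^{-1}A\omega$ for large $M$. This proves the claim. We define
\[
c=\sum_{j\ge0}F^j\otimes\chi^j .
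\]
By telescoping, $Wc=F^0=Wb$.

\textbf{Step 2: proof of (1).} Decompose $F^j=\sum_mA_m$ as in \eqref{Eq-mol}, so that $|A_m|\lesssim M^{-j}\rho(R)e^{-m/2}|B_m|^{-1}\one_{B_m}$. The set $B_m\times I^j$ lies in the box
\[
B_m\times[s+m-2D,\ s+m-D),\qquad D=m+(2j+1)ML .
\]
The ratio of their measures is at most $m+2j+1$. By (A3),
\[
\|c\|_{H^1}\lesssim\rho(R)\sum_{j,m}M^{-j}e^{-m/2}(m+2j+1)\lesssim\rho(R).
\]

Next fix $n$ and let $\gamma=P(b-c)(n,\cdot)$. Then $\int\gamma=W(b-c)(n)=0$. By \eqref{Eq-Pb}, \eqref{Eq-Fj} and Lemma \ref{Lem-conv}(1),
\[
|\gamma|\lesssim\omega(n)\Big(|I|^{-1}\one_I+\sum_jM^{-j}\chi^j\Big).
\]
Split $\gamma$ into its restrictions to $I$ and to the $I^j$, and subtract from each piece its integral times $\chi^0$. This does not change the sum. The piece coming from $I^j$ has $H^1(\RR)$ norm $\lesssim(j+1)M^{-j}\omega(n)$. If $|I|\ge1$, the piece coming from $I$ has $H^1(\RR)$ norm $\lesssim M\omega(n)$. If $|I|<1$, it has integral zero and $L^1$ norm $\lesssim\omega(n)$, and it is supported in an interval of length $\lesssim M$; then we use \eqref{Eq-BV}. In both cases $\|J*\gamma\|_1\lesssim M\omega(n)$. Integrating in $n$ and using \eqref{Eq-HX} completes the proof of (1).

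\textbf{Step 3: proof of (2).} We attach the index $i$ to all the objects associated with $R_i$, and write $n_i=n_{R_i}$. Fix $j$ and expand the square of the $L^2$ norm of $\sum_iF_i^j\otimes\chi_i^j$. By symmetry, it suffices to consider pairs $(i,l)$ with $s_l\le s_i$. We have $\int\chi_i^j\chi_l^j\le(ML_i)^{-1}$. This integral vanishes unless $\sup I_l^j>\inf I_i^j$, and that inequality forces
\begin{equation}\label{Eq-overlap}
L_l\le2L_i,\qquad I_l\subseteq[s_i-(2j+2)ML_i,\ s_i].
\end{equation}

We can write $\langle F_i^j,F_l^j\rangle=F_i^j*\theta(n_l)$, where $\theta(y)=\overline{F_l^j(n_ly^{-1})}$. The function $\theta$ has integral zero, and $|\theta|\lesssim M^{-j}\rho(R_l)w_{(s_l)}$. Lemma \ref{Lem-conv} gives
\[
|\langle F_i^j,F_l^j\rangle|\lesssim\rho(R_l)\,\omega_i(n_l)\cdot
\begin{cases}e^{-(s_i-L_i-s_l)_+/4},&j=0,\\ M^{-2j},&j\ge1.\end{cases}
\]
For $(n,u)\in R_l$ we have $\omega_i(n_l)\asymp\omega_i(n)$, by (A1) and $s_l\le s_i$. We also have $s_l\le u+L_l\le u+2L_i$. Since the $R_l$ are disjoint, the sum over $l$ is controlled by an integral over $S$. For $j=0$ it is
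\[
\lesssim\frac1{ML_i}\int_N\omega_i\dd n\int_{-\infty}^{s_i}e^{-(s_i-u-3L_i)_+/4}\dd u\lesssim\frac{\rho(R_i)}{M}.
\]
For $j\ge1$ it is $\lesssim(j+1)M^{-2j}\rho(R_i)$, by \eqref{Eq-overlap}. Sum over $i$, take square roots, and sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-trans}(3)]
Fix $1<p<2$ and let $Z=(H^1_X,L^2)_{\theta,p}$, where $1/p=1-\theta/2$. This is a Banach space continuously embedded in $(L^1,L^2)_{\theta,p}=L^p$. We must prove the reverse inclusion.

We use the following fact about a Banach couple $(\mathcal B_0,\mathcal B_1)$. If finitely many elements $h_k$ satisfy $\|h_k\|_{\mathcal B_0}\le2^km_k$ and $\|h_k\|_{\mathcal B_1}\le2^km_k^{1/2}$, then
\begin{equation}\label{Eq-J}
\Big\|\sum_kh_k\Big\|_{(\mathcal B_0,\mathcal B_1)_{\theta,p}}^p\lesssim\sum_k2^{kp}m_k .
\end{equation}
To see this, group the indices $k$ with $4^\nu\le m_k<4^{\nu+1}$, and let $k(\nu)$ be the largest of them. The sum over this group has $J$-functional $\lesssim2^{k(\nu)}4^\nu$ at $2^\nu$. Since $(2^{-\nu\theta}4^\nu)^p=4^\nu\le m_{k(\nu)}$, the $J$-method \cite[Chapter 3]{BeL76} gives \eqref{Eq-J}.

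Let $f\ne0$ be bounded, supported in an admissible set $R_0$, and of integral zero. Such functions are dense in $L^p(S)$. Choose $k_0$ with $2^{k_0}<\fint_{R_0}|f|\le2^{k_0+1}$. For $k\ge k_0$, let $R_{k,i}$ be the maximal sets, among $R_0$ and its descendants, on which the average of $|f|$ exceeds $2^k$. Put $m_k=\sum_i\rho(R_{k,i})$. The maximal theorem for the descendants of $R_0$ \cite[Section 2.1]{CMV26} gives
\[
\sum_k2^{kp}m_k\lesssim\|f\|_p^p .
\]
Let $g_k$ be obtained from $f$ by averaging it on each $R_{k,i}$. Then $|g_k|\lesssim2^k$, $g_{k_0}=0$, and $g_k=f$ for large $k$. Thus $f$ is the finite sum of the functions $b_k=g_{k+1}-g_k$. Each $b_k$ is bounded by $C2^k$, vanishes off $\bigcup_iR_{k,i}$, and has integral zero on every $R_{k,i}$.

Apply Lemma \ref{Lem-corr} to the pieces $(C2^k)^{-1}b_k\one_{R_{k,i}}$, and sum over $i$. We obtain functions $c_k$ with
\[
\|c_k\|_1\lesssim2^km_k,\qquad\|c_k\|_2\lesssim M^{-1/2}2^km_k^{1/2},\qquad\|b_k-c_k\|_{H^1_X}\lesssim_M2^km_k .
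\]
Now use \eqref{Eq-J} for the couple $(H^1_X,L^2)$, and then for $(L^1,L^2)$ with the $L^2$ norm multiplied by $M^{1/2}$. This yields
\[
\Big\|\sum_k(b_k-c_k)\Big\|_Z\lesssim_M\|f\|_p,\qquad\Big\|\sum_kc_k\Big\|_p\lesssim M^{-\theta/2}\|f\|_p .
\]
Fix $M$ large. By density, every $f\in L^p$ can be written as $f'+f''$ with $\|f'\|_Z\lesssim\|f\|_p$ and $\|f''\|_p\le\|f\|_p/2$. Iterating, and using the completeness of $Z$, we get $f\in Z$ and $\|f\|_Z\lesssim\|f\|_p$.
\end{proof}

\section{Riesz transforms on the atomic Hardy space}\label{Sec-H1}
Let $h_t$ be the heat kernel of $\Delta$, and let $k=\pi^{-1/2}\int_0^\infty t^{-1/2}h_t\dd t$ be the convolution kernel of $\Delta^{-1/2}$. It is positive and locally integrable. The two-sided heat kernel bounds of \cite[Theorem 5.9]{ADY96} read
\[
h_t(\bx)\asymp e^{-Qu/2}\,t^{-3/2}(1+|\bx|)\Big(1+\frac{1+|\bx|}{t}\Big)^{(d-2)/2}e^{-Q|\bx|/2-|\bx|^2/4t},\qquad\bx=(n,u).
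\]
They give $k(\bx)\asymp e^{-Q(u+|\bx|)/2}/|\bx|$ for $|\bx|\ge1$. We combine this with the distance formula
\[
4e^u\cosh^2(|\bx|/2)=(1+e^u+|x|^2/4)^2+|z|^2 .
\]
For points $(n,u)$ and $(n',u')$ at distance $\tau\ge1$, the integral kernel of $\Delta^{-1/2}$ with respect to $\rho$ is then comparable to
\begin{equation}\label{Eq-pot}
\Lambda^{-Q}/\tau,\qquad\text{where }\Lambda=e^u+e^{u'}+|n'^{-1}n|^2\text{ and }\tau=2\log\Lambda-u-u'+O(1).
\end{equation}
If $f$ is bounded and compactly supported, then $f*k$ is bounded and $X(f*k)=\Rz_Xf$ in the sense of distributions.

\subsection{$H^1$--$H^1$ boundedness for fields tangent to $N$}
\begin{proof}[Proof of Theorem \ref{Thm-tan}(2)]
Since $\Rz_X$ is continuous from $H^1(S)$ to $L^1(S)$, it suffices to show that $\|\Rz_Xa\|_{H^1}\lesssim1$ for every atom $a$. By (A3), a function $F$ of integral zero, supported in a geodesic ball $B$ of bounded radius, satisfies
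\begin{equation}\label{Eq-ball}
\|F\|_{H^1}\lesssim\rho(B)^{1/2}\|F\|_2 .
\end{equation}
Fix a partition of unity $(\eta_i)$ subordinate to unit geodesic balls $B_i$ with bounded overlap, whose left-invariant derivatives are bounded uniformly in $i$. Let $\|F\|_{\mathcal W}=\sum_{|\alpha|\le d+2}\|X^\alpha F\|_1$, where $X^\alpha$ denotes a product of $|\alpha|$ of the fields $X_0,\dots,X_d$. For $Y\in\lie s$, each $Y(\eta_iF)$ has integral zero. By the Sobolev inequality and left translation, it is bounded by $C\rho(B_i)^{-1}\|\eta_iF\|_{\mathcal W}$. Hence \eqref{Eq-ball} gives
\begin{equation}\label{Eq-W}
\|YF\|_{H^1}\lesssim\|F\|_{\mathcal W}.
\end{equation}

Put $k_0=\pi^{-1/2}\int_0^1t^{-1/2}h_t\dd t$, and let $\zeta\in C_c^\infty(S)$ equal $1$ near the identity. Then $k=\zeta k_0+q+k*h_1$, where
\[
q=(1-\zeta)k_0-\pi^{-1/2}\int_1^\infty\big((t-1)^{-1/2}-t^{-1/2}\big)h_t\dd t .
\]
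We have $\|h_t\|_{\mathcal W}\le\|h_1\|_{\mathcal W}$ for $t\ge1$. Together with the small-time Gaussian bounds for the derivatives of $h_t$ \cite[Chapter V]{VSC92}, this gives $q\in\mathcal W$. With $v=a*k$,
\[
\Rz_Xa=X(a*\zeta k_0)+X(a*q)+X(v*h_1).
\]
The second term is controlled by \eqref{Eq-W}.

For the third term, let $|\alpha|\ge1$. Then $X^\alpha h_1$ has integral zero and rapid decay. By the right invariance of $\rho$,
\[
\|v(\cdot\,\by^{-1})-v\|_1\le|\by|\sum_j\|X_jv\|_1=|\by|\sum_j\|\Rz_ja\|_1\lesssim|\by| .
\]
It follows that $\|X^\alpha(v*h_1)\|_1\lesssim_\alpha1$. So $X_j(v*h_1)$ is bounded in $\mathcal W$ for $0\le j\le d$. Now $X\in\lie n$ is a linear combination of the fields
\[
\kappa_jX_j=X_0X_j-X_jX_0,\qquad 1\le j\le d,
\]
and \eqref{Eq-W} controls the third term.

The first term is $Ta$, where $T$ is convolution with $X(\zeta k_0)$. This is a compactly supported standard singular kernel in dimension $d+1$, by the same Gaussian bounds. The operator $T$ is bounded on $L^2$, because $\Rz_X$ and the other two terms are. Also $Tf$ has integral zero whenever $f\in L^2$ has compact support. Let $a$ be associated with $R=\Omega\times I$. If $|I|\ge1$, then \eqref{Eq-ball} and (A1) give
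\[
\|Ta\|_{H^1}\le\sum_i\|T(\eta_ia)\|_{H^1}\lesssim\rho(R)^{-1}\sum_{B_i\cap R\ne\emptyset}\rho(B_i)\lesssim1 .
\]
If $|I|<1$, then by (A2) and left translation we may assume that $a$ is supported in $\{|\bx|<t\}$, with $t\lesssim1$ and $|a|\lesssim t^{-d-1}$. Then $Ta$ is supported in a fixed ball, $\|Ta\|_2\lesssim t^{-(d+1)/2}$, and $|Ta(\bx)|\lesssim t|\bx|^{-d-2}$ for $|\bx|>2t$. Telescoping over the balls $\{|\bx|<2^mt\}$ as in \eqref{Eq-mol}, and using \eqref{Eq-ball}, we obtain $\|Ta\|_{H^1}\lesssim1$.
\end{proof}

\subsection{$H^1$--$H^1$ unboundedness for the other fields}
\begin{proof}[Proof of Theorem \ref{Thm-trans}(2)]
By Theorem \ref{Thm-tan}(2), it suffices to consider $\Rz_0$. Let $m(n)=\frac12\log(|x|^4+|z|^2)$. Then $e^{m(n)}\asymp|n|^2$ and $|\{m<t\}|=Ce^{Qt}$. For large $L$ define
\[
\beta(t,u)=\Big(1-\frac{|t|}L\Big)_+\Big(\log\frac{L}{\max\{t-u,1\}}\Big)_+,\qquad b(n,u)=\beta(m(n),u).
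\]

We first show that $\|b\|_{\BMO}\lesssim1$ uniformly in $L$. The logarithm of the modulus of a nonzero polynomial has mean oscillation on cubes bounded in terms of the degree and the dimension \cite[Section 2]{RS87}. By affine invariance the same holds on parallelepipeds. Let $R=\Omega\times I$ be admissible, and let $m_\Omega$ be the average of $m$ on $\Omega$. By (A2), $\fint_\Omega|m-m_\Omega|\lesssim1$. Since $|\partial_t\beta|\le2$,
\[
\fint_R|b(n,u)-\beta(m_\Omega,u)|\dd\rho\lesssim1 .
\]
Moreover, $|\partial_u\beta(t,u)|\le1/\max\{t-u,1\}$. This bounds the oscillation of $\beta(m_\Omega,\cdot)$ on $I$ when $|I|<1$. When $|I|\ge1$, we have $|\Omega|\asymp e^{Qs_R}$, so $\fint_\Omega(s_R-m)_+\lesssim1$. By (A1), $m_\Omega-u\ge|I|/2-C$ for $u\in I$, and the oscillation is again bounded.

Let $f_D$ be the $L^1$-normalized characteristic function of $B(0,1)\times[-\sqrt2D,-D)$. By (A3), $\|f_D-f_{\sqrt2D}\|_{H^1}\lesssim1$ for $D\ge D_0$. Take $L^2=2^{j/2}D_0$ with $j$ a large integer. Then $f=f_{D_0}-f_{L^2}$ satisfies $\|f\|_{H^1}\lesssim\log L$. If $\Rz_0$ were bounded on $H^1(S)$, we would have
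\begin{equation}\label{Eq-contr}
\Big|\int_S(\Rz_0f)\,b\dd\rho\Big|\lesssim\log L .
\end{equation}

The function $b$ is bounded and vanishes for $u\le-2L$, and $f*k(n,u)\to0$ as $u\to+\infty$. Integration by parts in $u$ shows that the integral in \eqref{Eq-contr} equals $-\int(f*k)\,\partial_ub\dd\rho$, where
\[
\partial_ub=\Big(1-\frac{|m|}L\Big)_+\frac{\one_{\{1<m-u<L\}}}{m-u}\in[0,1].
\]
On the set where $C\le m\le L/2$ and $1<m-u<m$, formula \eqref{Eq-pot} gives $f_{D_0}*k\gtrsim e^{-Qm}/m$. Therefore
\[
\int_S(f_{D_0}*k)\,\partial_ub\dd\rho\gtrsim\int_C^{L/2}\frac{\log t}{t}\dd t\asymp\log^2L .
\]
On the other hand, $\partial_ub$ is supported where $m\le L$ and $-2L\le u\le L$. This set is at distance $\gtrsim L^2$ from the support of $f_{L^2}$. By \eqref{Eq-pot},
\[
\int_S(f_{L^2}*k)\,\partial_ub\dd\rho\lesssim\frac1{L^2}\int_{-2L}^L\int_{|n|^2\lesssim e^L}(e^u+|n|^2)^{-Q}\dd n\dd u\lesssim1 .
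\]
The left side of \eqref{Eq-contr} is thus $\gtrsim\log^2L$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADY96} J.-P. Anker, E. Damek and C. Yacoub. Spherical analysis on harmonic $AN$ groups. \textit{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} \textbf{23} (1996): 643--679.
\bibitem{BeL76} J. Bergh and J. L\"ofstr\"om. \textit{Interpolation Spaces}. Springer, 1976.
\bibitem{BL26} M. Bernardelli and J. Liu. Calder\'on--Zygmund theory and endpoint results for Riesz transforms on Damek--Ricci spaces. arXiv:2611.36081, 2026.
\bibitem{CMS85} R. R. Coifman, Y. Meyer and E. M. Stein. Some new function spaces and their applications to harmonic analysis. \textit{J. Funct. Anal.} \textbf{62} (1985): 304--335.
\bibitem{CMV26} J. M. Conde Alonso, A. Martini and M. Vallarino. Nondoubling Calder\'on--Zygmund theory across geometries. arXiv:2611.18991, 2026.
\bibitem{FS82} G. B. Folland and E. M. Stein. \textit{Hardy Spaces on Homogeneous Groups}. Princeton University Press, 1982.
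\bibitem{GS99} G. Gaudry and P. Sj\"ogren. Haar-like expansions and boundedness of a Riesz operator on a solvable Lie group. \textit{Math. Z.} \textbf{232} (1999): 241--256.
\bibitem{HS03} W. Hebisch and T. Steger. Multipliers and singular integrals on exponential growth groups. \textit{Math. Z.} \textbf{245} (2003): 37--61.
\bibitem{H26} M. Hormozi. Work on the adjoint vertical Riesz transform on $ax+b$ groups, 2026; Theorem 1.1, as reported in \cite{L26}.
\bibitem{J06} P. Janakiraman. Limiting weak-type behavior for singular integral and maximal operators. \textit{Trans. Amer. Math. Soc.} \textbf{358} (2006): 1937--1952.
\bibitem{LMSTV23} M. Levi, A. Martini, F. Santagati, A. Tabacco and M. Vallarino. Riesz transform for a flow Laplacian on homogeneous trees. arXiv:2107.06620.
\bibitem{L26} J. Liu. Endpoint behaviour of vertical and horizontal Riesz transforms for the flow Laplacian on homogeneous trees. arXiv:2611.24683, 2026.
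\bibitem{LM26} J. Liu and A. Martini. Riesz transforms for the distinguished Laplacian on Damek--Ricci spaces and operator-valued multivariate spectral multipliers. \textit{J. Funct. Anal.} \textbf{292} (2026): Article No. 111694; arXiv:2602.02062.
\bibitem{M23} A. Martini. Riesz transforms on $ax+b$ groups. \textit{J. Geom. Anal.} \textbf{33} (2023): Article No. 222.
\bibitem{MSTV} A. Martini, F. Santagati, A. Tabacco and M. Vallarino. Riesz transform and spectral multipliers for the flow Laplacian on nonhomogeneous trees. arXiv:2310.09113.
\bibitem{RS87} F. Ricci and E. M. Stein. Harmonic analysis on nilpotent groups and singular integrals I. Oscillatory integrals. \textit{J. Funct. Anal.} \textbf{73} (1987): 179--194.
\bibitem{SV08} P. Sj\"ogren and M. Vallarino. Boundedness from $H^1$ to $L^1$ of Riesz transforms on a Lie group of exponential growth. \textit{Ann. Inst. Fourier} \textbf{58} (2008): 1117--1151.
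\bibitem{SV25} P. Sj\"ogren and M. Vallarino. Hardy spaces and Riesz transforms on a Lie group of exponential growth. \textit{Proc. Edinb. Math. Soc.} \textbf{68} (2025): 731--762.
\bibitem{V09} M. Vallarino. Spaces $H^1$ and BMO on $ax+b$-groups. \textit{Collect. Math.} \textbf{60} (2009): 277--295.
\bibitem{VSC92} N. Th. Varopoulos, L. Saloff-Coste and T. Coulhon. \textit{Analysis and Geometry on Groups}. Cambridge University Press, 1992.
\end{thebibliography}
\end{document}
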